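\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{RICHBERG APPROXIMATION BY AN IMPLICIT MAXIMUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}\small
This note gives a short proof of the local to global theorem of Harvey, Lawson and Pli\'s on smoothing subsolutions of a convex subequation $F\subset J^2(X)$. The local approximators $v_i$ are glued by solving one scalar equation, $\sum c_i\theta(v_i-w)=1$. The solution $w$ is smooth by the implicit function theorem, and it is a strict subsolution by the tangent line inequality for $\theta$. The original proof invokes a maximum principle, which convex subequations need not satisfy. We show that this principle is unnecessary when no fibre of $F$ is the whole jet space. An example shows that the statement is false if neither condition is imposed.
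\end{quote}

\bigskip
\centerline{\bf Table of Contents}
\medskip
\begin{center}
\begin{tabular}{ll}
1.& Introduction.\\
2.& The Passage from Local to Global.\\
3.& Removing the Maximum Principle.\\
4.& The Implicit Maximum.\\
5.& An Example -- Unconstrained Fibres.
\end{tabular}
\end{center}

\section{Introduction.}

Our purpose is to simplify the proof of the local to global theorem of Harvey, Lawson and Pli\'s \cite[Thm.~1.2]{HLP}. That theorem carries Richberg's smoothing of plurisubharmonic functions (\cite{R}, see also \cite[Ch.~I, \S5]{D}) over to convex subequations. It has forerunners in \cite{GW} and \cite{P}.

Let $X$ be a paracompact manifold, and write 2-jets in local coordinates as triples $(r,p,A)$ of value, gradient and hessian. A {\bf subequation} \cite{HL1} is a closed set $F\subset J^2(X)$ whose fibres $F_x$ are preserved by the translations
\begin{equation}\label{PN}
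J\ \mapsto\ J+(r,0,A),\qquad r\le 0,\quad A\ge 0,
\end{equation}
and which satisfies the topological condition
\[
F=\overline{\Int F},\qquad F_x=\overline{\Int F_x},\qquad (\Int F)_x=\Int F_x. \tag{T}
\]
Throughout, $F$ is {\bf convex}, meaning that each $F_x$ is convex. We call a function {\bf strict} if it is $C^\infty$ and all its 2-jets lie in $\Int F$. The fibres of $\Int F$ are convex and are preserved by \eqref{PN}. This gives two rules.

\begin{enumerate}
\item[(S1)] A convex combination of strict functions, with constant coefficients, is strict.
\item[(S2)] If $v$ is strict, $\phi$ is smooth, and $v-\phi$ has a non-negative local maximum at $x$, then $J^2_x\phi\in\Int F$. In particular, $v-c$ is strict for every constant $c\ge0$.
\end{enumerate}

The next two notions are those of \cite{HLP}.

\begin{definition}
Let $u\in C(X)$.

(a) The function $u$ admits {\bf quasi $C^\infty$ approximation} on a domain $\Omega\Subset X$ if every compact $K\subset\Omega$ has an {\bf approximator}. This is a function $v\in C(\overline\Omega)$, strict on $\Omega$, with $v>u$ on $K$ and $v<u$ on $\partial\Omega$.

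(b) The function $u$ admits {\bf Richberg approximation} if, for every positive $h\in C(X)$, some strict function $w$ on $X$ satisfies $u<w<u+h$.
\end{definition}

\begin{theorem}[Local to Global]\label{main}
Let $F$ be a convex subequation and $u\in C(X)$. Suppose every point lies in arbitrarily small domains on which $u$ admits quasi $C^\infty$ approximation. Assume one of the following:
\begin{enumerate}
\item[(i)] the approximators obey the maximum principle, $\sup_\Omega v\le\sup_{\partial\Omega}v$;
\item[(ii)] $F_x\ne J^2_x(X)$ for every $x\in X$.
\end{enumerate}
Then $u$ admits Richberg approximation.
\end{theorem}

The statement in \cite{HLP} assumes that $u$ is strictly $F$-subharmonic, which we do not need. It lists neither (i) nor (ii), but the last step of its proof uses (i) to obtain $w<u+h$. So case (i) contains everything that argument establishes. The maximum principle is not automatic: it fails for the convex subequation $\Delta v\ge-1$.

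Case (ii) goes further. It asks only that $F$ impose some constraint at each point, and for constant coefficients this is part of the definition of a subequation in \cite[Def.~2.1.1]{HL2}. We do not prove the statement with neither condition, because it is false.

\begin{theorem}\label{false}
There exist a convex subequation $F$ on a disc and a continuous strictly $F$-subharmonic function $u$ such that $u$ admits quasi $C^\infty$ approximation on all sufficiently small discs centered at any given point, but does not admit Richberg approximation.
\end{theorem}

This failure does not occur in the settings of \cite[Thms.~1.4 and 1.5]{HLP}.

\begin{corollary}\label{cones}
If $F$ has constant coefficients, or if its fibres are cones with vertex at the origin, then Theorem \ref{main} holds without assuming {\rm(i)} or {\rm(ii)}.
\end{corollary}

\begin{remark}[No Loss of Strictness]\label{gstrict}
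Fix a metric on the bundle $J^2(X)$ and a positive $g\in C(X)$, and put
\[
F^g_x=\{J:\dist(J,\,J^2_x(X)\setminus F_x)\ge g(x)\}.
\]
If the approximators have their 2-jets in $F^g$, then so does our $w$. The corresponding assertion in \cite[Rem.~1.3]{HLP} gives $F^{g'}$ for $g'<g$.
\end{remark}

\begin{remark}[Comparison with Earlier Work]
The plan of gluing functions which rise above $u$ inside their domains and fall below it at the edge goes back to Richberg. In \cite{P} they are glued two at a time, by induction. In \cite{D} and \cite{HLP} one uses a convolution $M_\epsilon$ of the maximum of several variables, and this remains the tool in recent work such as \cite[\S5]{FLZZ}.

The proof in \cite{HLP} lists four properties of $M_\epsilon$ and shows that an approximator can be dropped near the edge of its domain. It then computes the 2-jet of the glued function, estimates a zero-order error, and absorbs this error by means of the subequations $F^g$. We instead define $w$ by
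\begin{equation}\label{eq}
\sum_i c_i\,\theta(v_i-w)\ =\ 1,
\end{equation}
where $\theta$ is convex and vanishes on $(-\infty,0]$. Each term is then zero near the edge of its domain. Moreover $w$ lies \emph{below} the maximum, so the zero-order error has the sign permitted by \eqref{PN} and needs no estimate. Sections 2 and 4 below replace the whole of Sections 2 and 4 of \cite{HLP}. Section 3 is needed only for case (ii), and Section 5 proves Theorem \ref{false}.

Equations like \eqref{eq} are familiar elsewhere. Smooth norms are built from locally finite sums of convex functions and the implicit function theorem, following Kuiper (see \cite{BF} and \cite{HT}). The shortfall risk measure of F\"ollmer and Schied \cite{FS} is defined by a relation of the same form. We do not know of an earlier use of this device for Richberg approximation.
\end{remark}

\section{The Passage from Local to Global.}

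Only the following features of an approximator will matter.

\begin{definition}
A {\bf cap} for $u\in C(X)$ is a strict function $v$ on an open set $\Omega\subset X$ such that $\{x\in\Omega: v(x)\ge u(x)\}$ is compact. It {\bf covers} the points where $v>u$. We say that $u$ has {\bf low caps} if, for every point $x$, every neighborhood $U$ of $x$ and every $\delta>0$, some cap $v<u+\delta$ with domain in $U$ covers $x$.
\end{definition}

An approximator for $K=\{x\}$ is a cap covering $x$. So under the hypothesis of Theorem \ref{main}, every point is covered by caps with arbitrarily small domains.

Fix a smooth convex function $\theta$ on $\mathbb R$ with $\theta(s)=0$ for $s\le0$ and $\theta'(s)>0$ for $s>0$. For example, take $\theta(s)=se^{-1/s}$ for $s>0$, so that $\theta''(s)=s^{-3}e^{-1/s}$. Given caps $v_i$ for $u$ whose domains $\Omega_i$ form a locally finite family, and weights $c_i>0$, set
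\begin{equation}\label{Phi}
\Phi(x,t)\ =\sum_{i:\ x\in\Omega_i}c_i\,\theta\bigl(v_i(x)-t\bigr)\qquad\text{for } t\ge u(x).
\end{equation}

\begin{lemma}[The Implicit Maximum]\label{glue}
The function $\Phi$ is continuous, and it is strictly decreasing in $t$ wherever it is positive. On the open set
\[
W=\{x:\Phi(x,u(x))>1\}
\]
the equation $\Phi(x,w(x))=1$ has a unique solution $w>u$. This function $w$ is strict, and at each $x\in W$ one has $w(x)<v_i(x)$ for some $i$.
\end{lemma}

The proof is in Section 4.

\begin{proposition}\label{low}
If $u$ has low caps, then $u$ admits Richberg approximation.
\end{proposition}

\begin{proof}
Let $h\in C(X)$ be positive. Choose compact sets $K_j$ covering $X$, and a locally finite family of open sets $U_j$ with $K_j\subset U_j\Subset X$. Cover $K_j$ by finitely many caps $v<u+\inf_{U_j}h$ with domains in $U_j$. The sum of $\theta(v-u)$ over these caps has a positive minimum on $K_j$. Give them a common weight so large that the weighted sum exceeds $1$ on $K_j$. Now apply Lemma \ref{glue} to the caps chosen for all $j$. Then $W=X$, and $w$ is strict with $u<w<u+h$.
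\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} in case (i)]
An approximator on $\Omega$ satisfies $v\le\sup_{\partial\Omega}v<\sup_{\overline\Omega}u$. Hence $v-u$ is less than the oscillation of $u$ on $\overline\Omega$, which is small when $\Omega$ is small. Thus $u$ has low caps, and Proposition \ref{low} applies.
\end{proof}

\section{Removing the Maximum Principle.}

We now produce low caps in case (ii). The first step is the usual comparison with a smooth supersolution.

\begin{lemma}\label{barrier}
Let $\phi$ be smooth near $x$, with $J^2_x\phi\notin F$ and $0<\phi(x)-u(x)<M$. Then $x$ has a neighborhood $U$ such that every cap with domain in $U$ satisfies $v<u+M$.
\end{lemma}

\begin{proof}
Since $F$ is closed, we can choose $U$ so that $J^2\phi\notin F$ and $u<\phi<u+M$ throughout $U$. Let $v$ be a cap with domain in $U$. The set $\{v\ge\phi\}$ is a closed subset of $\{v\ge u\}$, so it is compact. If it were non-empty, $v-\phi$ would attain a non-negative maximum, contradicting (S2). Hence $v<\phi<u+M$.
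\end{proof}

If $F_x\ne J^2_x(X)$, then such a pair $\phi$, $M$ exists: take any jet outside $F_x$ and increase its value, which keeps it outside $F_x$ by \eqref{PN}. If $F$ is reduced, that is, independent of the variable $r$, then the value $\phi(x)$ is arbitrary. In that case $M$ can be taken as small as we please, and we already have low caps. For general $F$, convexity lets us improve any bound.

\begin{lemma}\label{lower}
Let $U$ be an open set whose points are covered by caps with arbitrarily small domains, and suppose every cap with domain in $U$ satisfies $v<u+M$. Let $0<m\le M$. If $x$ is covered by a cap $v_0<u+m$ with domain $\Omega\subset U$, then $x$ is covered by a cap $w<u+m'$ with domain in $\Omega$, where
\[
m'\ =\ m-\frac{m^2}{6M}.
\]
\end{lemma}

\begin{proof}
Put $\tau=m/(2M)\le\frac12$, so that $m'=m-\tau m/3$. On $\Omega$ define
\[
e=v_0-u,\qquad u'=(1-\tau)v_0+\tau u=u+(1-\tau)e,\qquad K=\{e\ge0\}.
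\]
The set $K$ is compact. We claim that each $y\in K$ is covered by a cap $v'$ \emph{for $u'$} with $v'<u+m'$.

If $e(y)>m/3$, take $v'=v_0-\tau m/3$. It is strict by (S2), and
\[
v'-u'=\tau(e-m/3),\qquad v'-u=e-\tau m/3<m'.
\]
If $e(y)\le m/3$, choose a cap $v$ for $u$ which covers $y$ and has domain in $\{e<m/2\}$, and take $v'=(1-\tau)v_0+\tau v$. It is strict by (S1), and
\[
v'-u'=\tau(v-u),\qquad v'-u<(1-\tau)\frac m2+\tau M=m-\frac{\tau m}2<m'.
\]
In both cases the formula for $v'-u'$ shows that $v'$ is a cap for $u'$ covering $y$. This proves the claim.

Finitely many of these caps cover $K$. Apply Lemma \ref{glue} to them, with $\Omega$ and $u'$ in place of $X$ and $u$, and with weights so large that $K\subset W$. Then $W\Subset\Omega$, because $W$ lies in the union of the compact sets $\{v'\ge u'\}$. We obtain a strict function $w$ on $W$ with $u'<w<u+m'$. In particular $w(x)>u'(x)>u(x)$.

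It remains to see that $\{w\ge u\}$ is compact. Let $y\in\partial W$. Then $y\notin K$, so $u(y)>u'(y)$. Also $\Phi(y,u'(y))\le1$, and therefore $\Phi(y,u(y))<1$. The inequalities $u>u'$ and $\Phi(\cdot,u)<1$ persist near $y$, and they force $w<u$ at the nearby points of $W$. Thus $\{w\ge u\}$ is closed in the compact set $\overline W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} in case (ii)]
Fix $x$, and take $M$ and an arbitrarily small $U$ as in Lemma \ref{barrier}. Start with any cap which covers $x$ and has domain in $U$, and apply Lemma \ref{lower} repeatedly. The resulting bounds $m_0=M$, $m_{k+1}=m_k-m_k^2/(6M)$ decrease to $0$. So $u$ has low caps, and Proposition \ref{low} applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cones}]
The set $Z=\{x:F_x=J^2_x(X)\}$ is closed, since $F$ is closed. It is also open. This is clear for constant coefficients, and for cones (T) shows that $Z$ is the set where the zero jet lies in $\Int F$. On a component of $X$ which misses $Z$, case (ii) applies. On a component contained in $Z$, every smooth function is strict, and a partition of unity provides $w$.
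\end{proof}

\section{The Implicit Maximum.}

\begin{proof}[\bf Proof of Lemma \ref{glue}]
Since $t\ge u(x)$, the $i$-th term of \eqref{Phi} vanishes unless $x$ lies in the compact subset $\{v_i\ge u\}$ of $\Omega_i$. The sum is locally finite. Hence $\Phi$ is continuous, and it is smooth on the open set $\{t>u(x)\}$. Moreover $\partial_t\Phi<0$ wherever $\Phi>0$, and $\Phi(x,t)=0$ for large $t$. So for $x\in W$ there is exactly one $w(x)>u(x)$ with $\Phi(x,w(x))=1$. By the implicit function theorem, $w$ is smooth.

Fix $x\in W$ and write $s_i=v_i-w$. Let $I$ be the finite set of indices with $x\in\Omega_i$ and $s_i(x)>0$. Then $\sum_{i\in I}c_i\theta(s_i(x))=1$. In particular $I$ is non-empty, so $w(x)<v_i(x)$ for some $i$. For $i\in I$ put $\mu_i=c_i\theta'(s_i(x))>0$. Since $\theta$ is non-negative and lies above its tangent lines, for $y$ near $x$ we have
\[
1\ \ge\ \sum_{i\in I}c_i\,\theta(s_i(y))\ \ge\ 1+\sum_{i\in I}\mu_i\bigl(s_i(y)-s_i(x)\bigr).
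\]
Thus $\sum_{i\in I}\mu_is_i$ has a positive local maximum at $x$. Dividing by $\sum_{i\in I}\mu_i$, we find that $\overline v-w$ has a positive local maximum at $x$, where
\[
\overline v\ =\ \frac{\sum_{i\in I}\mu_iv_i}{\sum_{i\in I}\mu_i}.
\]
By (S1) $\overline v$ is strict near $x$, and so $J^2_xw\in\Int F$ by (S2).
\end{proof}

\begin{proof}[\bf Proof of Remark \ref{gstrict}]
The fibre $F^g_x=\bigcap_{|J|<g(x)}(F_x-J)$ is an intersection of translates of $F_x$. It is therefore convex and preserved by \eqref{PN}, and it lies in $\Int F$ by (T). So (S1) and (S2) hold with $F^g$ in place of $\Int F$. These two rules are the only way in which we have produced strict functions.
\end{proof}

\section{An Example -- Unconstrained Fibres.}

The example is a linear inequality $a\,\Delta v\ge-1$. The coefficient $a$ vanishes on a line, and also on tiny discs accumulating along that line. An approximator can be very large on these discs, but a function close to $u$ cannot.

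\begin{proof}[\bf Proof of Theorem \ref{false}]
Let $X=\{z=x+iy:|z|<2\}$, $L=X\cap\{y=0\}$ and $u=-|y|$. Choose points $z_k\in X\setminus L$ with $\operatorname{Im}z_k\to0$ which accumulate at every point of $L$. Choose $b_k>0$ so small that
\[
\psi(z)=\sum_k b_k\log\frac{|z-z_k|}{4}\qquad\text{satisfies}\qquad \psi(0)>-\tfrac1{10}.
\]
Then $\sum b_k<\infty$, and $\psi$ is negative and subharmonic on $X$. Off $L$ it is continuous as a map to $[-\infty,0)$, and $\psi(z_k)=-\infty$. Set
\[
a=3\sqrt{|y|}\,\min\bigl\{1,\max\{\psi+3,0\}\bigr\},\qquad F=\{(z;r,p,A):a(z)\tr A\ge-1\}.
\]
The function $a$ is continuous and non-negative on $X$. It vanishes on $L$ and near each $z_k$, and it equals $3\sqrt{|y|}$ where $\psi\ge-2$. The set $F$ is a convex subequation with $\Int F=\{a\tr A>-1\}$.

In \cite{HLP}, strict $F$-subharmonicity of $u$ means that for each $\varphi\in C^\infty_{\rm cpt}(X)$ the function $u+\epsilon\varphi$ is a viscosity subsolution for all small $\epsilon>0$. This holds here, because $u$ is locally affine off $L$ and $F$ imposes no condition on $L$.

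\medskip\noindent
\emph{Quasi $C^\infty$ approximation holds.} Let $\Omega\Subset X$ be a disc with center $\zeta$, and let $K\subset\Omega$ be compact. If $\overline\Omega$ misses $L$, then $u+\epsilon(\rho^2-|z-\zeta|^2)$ is an approximator when $\rho$ is slightly less than the radius and $\epsilon>0$ is small.

If $\zeta\in L$, then $\Omega$ contains some $z_k$. So there is a non-zero $\beta\in C^\infty_{\rm cpt}(\Omega)$ with $\beta\ge0$ and $a\beta=0$. Solve $\Delta G=-\beta$ with $G=0$ on $\partial\Omega$. Then $G>0$ in $\Omega$. The function $v=NG-2$ is strict, since $a\Delta v=0$. It is less than $u$ on $\partial\Omega$, and it exceeds $u$ on $K$ when $N$ is large.

\medskip\noindent
\emph{Richberg approximation fails.} Suppose $w$ is strict and $u<w<u+\frac1{10}$. Put $f=w+\frac12|y|^{3/2}$. In the sense of distributions,
\[
\Delta f=\Delta w+\tfrac38|y|^{-1/2}.
\]
This is positive near each point of $L$, because $\Delta w$ is locally bounded. It is also positive near each point off $L$ where $\psi\ge-2$, because there $\Delta w>-\frac13|y|^{-1/2}$. Hence $f+\psi$ is subharmonic on a neighborhood of $\{\psi\ge-2\}$. On the open set $\{\psi<-2\}$ we have $f+\psi<-1$, since $f<\frac1{10}$ on $X$. It follows that
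\[
\sigma=\max\{f+\psi,\,-1\}
\]
is subharmonic on all of $X$. Now $\sigma(0)\ge w(0)+\psi(0)>-\frac1{10}$, while $\sigma\le\frac1{10}-\frac12|y|$ on the unit circle. The mean value inequality gives
\[
-\frac1{10}\ <\ \frac1{10}-\frac1\pi,
\]
which is false.
\end{proof}

\end{document}
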